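\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\hX}{\widehat X}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\dpw}[1]{^{\langle #1\rangle}}
\newcommand{\tr}{{}^{t}\!}

\begin{document}

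\title[Integral tropical Fourier--Mukai and Poincar\'e formula]{An integral Fourier--Mukai transform and a generalized Poincar\'e formula for tropical Chow rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Shokrieh established a Fourier--Mukai transform and a generalized Poincar\'e formula in the tropical (co)homology of real tori with integral structures. We lift the transform, its inversion formula, Beauville's formula for powers of a line bundle, and the Poincar\'e formula to tropical cycles modulo rational equivalence, with integer coefficients. The transform exchanges the intersection and Pontryagin products up to $2$-torsion, and we show that this error cannot be removed. The main tool is a Roitman theorem for tropical cycles of every dimension on a torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

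\subsection{Background}
In \cite{Bea}, Beauville developed the Fourier transform on the rational Chow ring of an abelian variety. He computed it on the powers of a symmetric ample line bundle and deduced a generalization of the Poincar\'e formula for Jacobians.

Ghosh and Shokrieh found tropical counterparts of these results in (co)homology. Let $X=N_\bR/\Lambda$ be a real torus with integral structure, of dimension $g$, and let $\hX$ be its dual. They construct a Poincar\'e bundle $P$ on $X\times\hX$ and show that $e^{c_1(P)}$ induces an isomorphism $F$ on tropical cohomology. Their main identities are the following (\cite[Theorems B and C]{GhS}).

\begin{theorem*}[Ghosh--Shokrieh]
Let $L$ be a nondegenerate line bundle on $X$, with first Chern class $E$ and associated homomorphism $\phi_L\colon X\to\hX$. Put $d=\det E$. In tropical (co)homology, for $0\le p\le g$,
\[
F\Big(\frac{L^p}{p!}\Big)=\frac{(-1)^{g-p}}{d}\,\phi_{L*}\Big(\frac{L^{g-p}}{(g-p)!}\Big),
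\qquad
\frac{L^p}{p!}=d\,\frac{c_L^{\star (g-p)}}{(g-p)!},
\]
where $c_L=L^{g-1}/(d\,(g-1)!)$ and $\star$ is the Pontryagin product.
\end{theorem*}

One would like to have these identities modulo rational equivalence, as Beauville does, and also over $\bZ$. For complex abelian varieties the second wish cannot be granted. Engel, de Gaay Fortman and Schreieder \cite{EGFS} show that on a very general principally polarized abelian variety of dimension $g\ge4$, the cycle $\Theta^p$ is not divisible by $p!$ for $2\le p\le g-1$. By Beckmann and de Gaay Fortman \cite{BGF}, such divisibility is closely tied to the existence of integral Fourier transforms. In the positive direction, Moonen and Polishchuk \cite{MP} construct divided Pontryagin powers, and an integral transform up to powers of $2$ for hyperelliptic Jacobians. Kahn \cite[Corollary 1.3]{Kah} lifts the transform to \'etale Chow groups over a separably closed field, away from the characteristic and modulo $2$-torsion.

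\subsection{Our contribution}
Let $\CH(X)$ be the group of tropical cycles on $X$, with integer weights of either sign, modulo rational equivalence (see \S\ref{sec:rat}). We do not assume that $X$ has a polarization. We write $x\equiv y$ if $2x=2y$.

\begin{mainthm}[=Theorem~\ref{thm:FM}]\label{A}
There is a symmetric class $K=\sum_kK_k\in\CH(X\times\hX)$, with $k!\,K_k=P^k$, such that the induced maps $F\colon\CH(X)\to\CH(\hX)$ and $\widehat F\colon\CH(\hX)\to\CH(X)$ satisfy
\[
\widehat F\circ F=(-1)^g[-1]^*,\qquad F\circ\widehat F=(-1)^g[-1]^*.
\]
In particular, $F$ is an isomorphism. Moreover,
\[
F(x\star y)\equiv F(x)\cdot F(y),\qquad F(x\cdot y)\equiv(-1)^gF(x)\star F(y),
\]
with equality if $x$ or $y$ is homologically trivial.
\end{mainthm}

We call $K$ a \emph{Fourier--Mukai kernel} (see Definition~\ref{def:kernel}). It is unique up to $2$-torsion. The next two theorems lift the identities of Ghosh and Shokrieh. They involve symmetric line bundles, and every first Chern class is represented by such a bundle.

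\begin{mainthm}[=Theorem~\ref{thm:main}(i), (iii)]\label{B}
Let $g\ge2$, let $L$ be a symmetric nondegenerate line bundle on $X$, and put $d=\det c_1(L)$. There are symmetric classes $L^{[p]}\in\CH^p(X)$ with $p!\,L^{[p]}=L^p$, and a Fourier--Mukai kernel, such that
\[
d\,F(L^{[p]})=(-1)^{g-p}\phi_{L*}(L^{[g-p]})\quad\text{in }\CH(\hX),\qquad 0\le p\le g.
\]
Up to $2$-torsion, this holds for every kernel and every choice of the $L^{[p]}$, and also when $g=1$ or $L$ is degenerate.
\end{mainthm}

For a tropical $1$-cycle $C$, the weights of $C^{\star k}$ are divisible by $k!$. We denote the quotient by $C\dpw k$.

\begin{mainthm}[=Theorem~\ref{thm:main}(ii)]\label{C}
In Theorem~\ref{B} one can also arrange that $L^{[g]}=d\,[0]$ and that the $1$-cycle $C=L^{[g-1]}$ satisfies
\[
d^{\,g-p-1}L^{[p]}=C\dpw{g-p}\quad\text{in }\CH^p(X),\qquad 0\le p\le g-1.
\]
\end{mainthm}

This leaves the $2$-torsion in the product formulas of Theorem~\ref{A}. No choice of transform removes it, whether or not the transform is given by a kernel.

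\begin{mainthm}[=Theorem~\ref{thm:sharp}]\label{D}
Let $X=\bR^g/\bZ^g$ with $g\ge3$. No ring isomorphism $(\CH(X),\star)\to(\CH(\hX),\cdot)$ induces the Fourier--Mukai transform on $\CH(X)_\bQ$.
\end{mainthm}

A related factor $2$ for algebraic elliptic curves appears in \cite[Theorem 3.11]{MP}.

Over $\bQ$, our proofs adapt those of Beauville. The passage to $\bZ$ depends on the following result.

\begin{mainthm}[=Theorem~\ref{thm:roitman}]\label{E}
For every $k$, the cycle class map $\CH_k(X)\to H_{k,k}(X)$ has divisible kernel and torsion-free cokernel. The Abel--Jacobi map is an isomorphism from the torsion subgroup of $\CH_k(X)$ onto $H_{k,k+1}(X)\otimes\bQ/\bZ$.
\end{mainthm}

Corradini \cite[\S1]{Cor} asks whether Roitman's theorem has a tropical version; the case $k=0$ answers this for tori. \'Etale Chow groups have properties parallel to Theorem~\ref{E}, and our use of them to lift classes up to $2$-torsion follows the same pattern as \cite{Kah}. To prove Theorem~\ref{E} we study the homology of the discrete group of translations, and the eigenvalues of dilations on it. This technique comes from the work of Dupont and Sah on scissors congruences (see \cite{Dup}).

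\subsection{Structure of the paper}
In \S\ref{sec:prelim} we set up framed chains, rational equivalence and the Abel--Jacobi map. Theorem~\ref{E} is proved in \S\ref{sec:roitman}, Theorem~\ref{A} in \S\ref{sec:FM}, and Theorems~\ref{B} and~\ref{C} in \S\ref{sec:poincare}. In \S\ref{sec:cons} we specialize to principal polarizations and prove Theorem~\ref{D}.

\subsection*{Notations and conventions}
\begin{itemize}
\item[(i)] A \emph{torus} is a real torus with integral structure $X=V/\Lambda$, where $V=N_\bR$ has dimension $g\ge1$. The quotient map is $\pi\colon V\to X$, and $e_1,\dots,e_g$ is a basis of $N$. We have $H_{p,q}(X)=\ext^q\Lambda\otimes\ext^pN$.
\item[(ii)] Multiplication by $n\ne0$ is $[n]$, addition is $m$, and $[0]$ is the class of the origin. A class or line bundle is \emph{symmetric} if it is fixed by $[-1]$.
\item[(iii)] The group ring $S=\bZ[V]$ has basis $(\tau_x)_{x\in V}$ and augmentation ideal $I$.
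\end{itemize}

\section{Preliminaries on tropical cycles}\label{sec:prelim}

\subsection{Framed chains}\label{sec:chains}
Let $C_a(V)$ be the group of finite integral polyhedral $a$-chains in $V$, taken modulo subdivision, and let $C_a(X)=C_a(V)_\Lambda$. These groups are torsion-free and compute singular homology. Integration of constant forms gives a map $\int\colon C_a\to\ext^aV$. It kills boundaries and identifies $H_a(X,\bZ)$ with $\ext^a\Lambda$.

A \emph{framed chain} is an element of $C_a\otimes\ext^kN$. Addition induces a product $\star$ on chains, and we put $(\sigma\otimes\omega)\star(\sigma'\otimes\omega')=(\sigma\star\sigma')\otimes(\omega\wedge\omega')$. For $x,y$ of bidegrees $(a,k)$ and $(b,l)$,
\begin{equation}\label{eq:signs}
x\star y=(-1)^{ab+kl}y\star x,\qquad \partial(x\star y)=\partial x\star y+(-1)^ax\star\partial y .
\end{equation}
In particular, $S=C_0(V)$ acts on framed chains by translation.

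A polytope is \emph{rational} if it is cut out by inequalities with slopes in $N^*$ and real constant terms. An oriented rational $a$-polytope $\sigma$ has a primitive tangent multivector $\omega_\sigma\in\ext^aN$. Let
\[
G_{a,k}(V)\subseteq C_a(V)\otimes\ext^kN
\]
be spanned by the chains $\sigma\otimes(\omega_\sigma\wedge\omega)$ with $\omega\in\ext^{k-a}N$. These subgroups vanish for $a>k$. They are preserved by $\partial$, by $\star$, and by pushforward along integral affine maps.

The lattice $\Lambda$ has a fundamental domain which is a finite Boolean combination of rational polytopes. Cutting chains along its translates shows that $G_{a,k}(V)$, $C_a(V)\otimes\ext^kN$ and their quotient are induced $\Lambda$-modules. Put $G_{a,k}(X)=G_{a,k}(V)_\Lambda$.

A weighted rational polyhedral complex is balanced exactly when $\sum w_\sigma\,\sigma\otimes\omega_\sigma$ is closed (cf.\ \cite{MZ}). So the group of tropical $k$-cycles is
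\[
Z_k(X)=\ker\big(\partial\colon G_{k,k}(X)\to G_{k-1,k}(X)\big),
\]
and $\cyc\colon Z_k(X)\to H_{k,k}(X)$ takes a cycle to its homology class.

For $x=\sum_bx_b\otimes e_b\in C_1\otimes N$, define
\begin{equation}\label{eq:dp}
x\dpw k=\sum_{b_1<\dots<b_k}(x_{b_1}\star\dots\star x_{b_k})\otimes(e_{b_1}\wedge\dots\wedge e_{b_k}).
\end{equation}
Then $k!\,x\dpw k=x^{\star k}$ by \eqref{eq:signs}. If $x\in G_{1,1}$, then $x$ is a sum of tangentially framed segments, which commute and have square zero. The chain $x\dpw k$ is their $k$-th elementary symmetric function, so it lies in $G_{k,k}$. In particular $C\dpw k\in Z_k(X)$ for $C\in Z_1(X)$. These are tropical versions of the divided powers of \cite{MP}.

\subsection{Rational equivalence}\label{sec:rat}
A \emph{family} on $X$ is a tropical $(k+1)$-cycle $W$ on $X\times\bR$ which equals $W_\pm\times\bR$ for $\pm t\gg0$. The Chow group $\CH_k(X)=\CH^{g-k}(X)$ is the quotient of $Z_k(X)$ by the cycles $W_+-W_-$. This is the usual tropical rational equivalence, which can also be defined by bounded rational functions (see \cite[Proposition 3.5]{AHR} and \cite[\S2.3]{Cor}).

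Products, intersections, pullbacks and pushforwards of tropical cycles (\cite{AR,FR}) can be applied to families, so they descend to Chow groups. They satisfy the projection formula, and base change for the projections of a product. Hence correspondences between tori compose as in \cite[\S16.1]{Ful}. We write $\tr K$ for the transpose of a correspondence $K$. Note that $[n]_*[n]^*=n^{2g}$.

For a bounded rational function $\varphi$ on a cycle $A$, put
\[
\Theta(\varphi,A)=\big(\max(s,\varphi)-\max(s,0)\big)\cdot(A\times\bR),
\]
where $s$ is the coordinate on $\bR$. This cycle lies over the support of $\varphi$. It is zero for $s\gg0$ and equals $(\varphi\cdot A)\times\bR$ for $s\ll0$. In particular, principal divisors vanish in $\CH^1(X)$.

By a family on $V$ we mean a family supported over a bounded subset of $V$. Let $R_k$ be the group of cycles $W_+-W_-$ arising from families on $V$. Let $J\subset S$ be the ideal generated by the elements $(\tau_{av}-1)(\tau_{bv}-1)$ with $v\in N$ and $a,b\in\bR$.

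\begin{lemma}\label{lem:local}\hfill
\begin{itemize}
\item[(i)] $\CH_k(X)=Z_k(X)/\pi_*R_k$.
\item[(ii)] Each element of $R_k$ equals $\partial\gamma$ for some $\gamma\in C_{k+1}(V)\otimes\ext^kN$ with $\int\gamma=0$.
\item[(iii)] We have $I^{g+1}\subseteq J$ and $J\otimes N\subseteq\partial G_{1,1}(V)$. Moreover, $J\star z\subseteq R_k$ for every compactly supported tropical $k$-cycle $z$ on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A family on $V$ pushes forward to a family on $X$. Conversely, let $W$ be a family on $X$, and let $p$ forget the coordinate $t$. For large $T$, the function $\varphi=\min(\max(t+T,0),2T)$ satisfies $p_*(\varphi\cdot W)=W_--W_+$. Choose rational functions $\beta_1,\dots,\beta_r\ge0$ on $X$, each supported in a small cube, with $\sum\beta_i\ge2T$. Then $\varphi$ is the sum of the functions
\[
\varphi_i=\min(\varphi,\beta_1+\dots+\beta_i)-\min(\varphi,\beta_1+\dots+\beta_{i-1}).
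\]
The cycle $\Theta(\varphi_i,W)$ lies over the $i$-th cube. It therefore lifts to a cycle on $V\times\bR^2$ with finitely many cells. Forgetting $t$ gives a family on $V$ whose ends are $0$ and a lift of $p_*(\varphi_i\cdot W)$. Summing over $i$ gives $W_+-W_-\in\pi_*R_k$.

(ii) Cut a family $W$ on $V$ at $t=\pm T$, for large $T$, to get a framed chain $\sum w_\sigma\,\sigma\otimes\omega_\sigma$. Let $e$ be the unit vector of $\bR$, and write $\omega_\sigma=\alpha_\sigma+e\wedge\beta_\sigma$ with $\alpha_\sigma,\beta_\sigma\in\ext N$. The boundary of this chain consists of the two ends, with their framings multiplied by $e$. Hence $\gamma=\sum w_\sigma\,p_*\sigma\otimes\beta_\sigma$ has boundary $W_+-W_-$, and $\sum w_\sigma\,\sigma\otimes\alpha_\sigma$ is closed.

A closed chain of positive dimension in $V\times\bR$ has integral zero. Writing $\int\sigma=v_\sigma\omega_\sigma$, we get $\sum w_\sigma v_\sigma\,\omega_\sigma\otimes\alpha_\sigma=0$, and so $\sum w_\sigma v_\sigma\,\beta_\sigma\otimes\alpha_\sigma=0$. Exchanging the tensor factors gives $\int\gamma=\sum w_\sigma v_\sigma\,\alpha_\sigma\otimes\beta_\sigma=0$.

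(iii) The ideal $I$ is the sum of the $g$ ideals $(\tau_x-1: x\in\bR e_b)$, whose squares lie in $J$. This gives $I^{g+1}\subseteq J$. Now let $j=(\tau_{av}-1)(\tau_{bv}-1)$. The function
\[
f(u)=\max(u,0)-\max(u-a,0)-\max(u-b,0)+\max(u-a-b,0)
\]
has compact support, and $u\mapsto uv$ maps its divisor to $j$. Pushing $z\times\Theta(f,\bR)$ forward along $(x,u,s)\mapsto(x+uv,s)$ shows that $j\star z\in R_k$. Finally, let $w\in N$ and let $T$ be large. Push the part $s\ge-T$ of $\Theta(f,\bR)$ forward along $(u,s)\mapsto uv+(s+T)w$. The result lies in $G_{1,1}(V)$ and has boundary $-j\otimes w$.
\end{proof}

In particular, $\CH_0(X)$ is a quotient of $S/I^{g+1}$. This is an analogue of Bloch's theorem \cite{Blo}; see \cite{MB} for a version for Lagrangian cobordism.

\subsection{The Abel--Jacobi map}
Fix a basis $\lambda_1,\dots,\lambda_g$ of $\Lambda$, and let $c_i\in C_1(X)$ be the image of the segment $[0,\lambda_i]$. Sending $\lambda_i$ to $c_i$ defines a ring homomorphism $c$ from $\ext\Lambda$ to the closed chains on $X$. For a closed chain $z\in C_a(X)$, choose $\gamma$ with $\partial\gamma=z-c([z])$, and put
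\[
\nu(z)=\textstyle\int\gamma\ \in\ \ext^{a+1}\Lambda\otimes\bR/\bZ .
\]
This does not depend on $\gamma$. We extend $\nu$ to framed chains coefficientwise. By Lemma~\ref{lem:local}, both $\cyc$ and $\nu$ vanish on rationally trivial cycles. So we obtain a homomorphism
\[
\nu\colon\CH_k(X)\to H_{k,k+1}(X)\otimes\bR/\bZ .
\]
On homologically trivial classes $\nu$ does not depend on the basis, and we call it the \emph{Abel--Jacobi map} (cf.\ \cite{MZ,Zha}).

\begin{lemma}\label{lem:nu}\hfill
\begin{itemize}
\item[(i)] If $\cyc(z)=0$, then $\nu(z\star y)=\nu(z)\star\cyc(y)$ for all $y$, and $\nu(f_*z)=f_*\nu(z)$ for every homomorphism $f$ of tori.
\item[(ii)] If $f$ is diagonal in the chosen bases, then $\nu(f_*z)=f_*\nu(z)$ for all $z$. In particular, $2\nu(z)=0$ if $z$ is symmetric.
\item[(iii)] For $C\in Z_1(X)$ and $k\ge1$, we have $\nu(C\dpw k)=\nu(C)\star\cyc(C\dpw{k-1})$.
\end{itemize}
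\end{lemma}

\begin{proof}
If $z=\partial\gamma$, then $z\star y=\partial(\gamma\star y)$ and $f_*z=\partial f_*\gamma$. This proves (i). A diagonal map commutes with $c$, and $[-1]_*$ acts by $-1$ on $H_{k,k+1}(X)$. This proves (ii). Since $c$ is multiplicative, closed chains $z\in C_a(X)$ and $z'$ satisfy
\[
\nu(z\star z')=\nu(z)\wedge[z']+(-1)^a[z]\wedge\nu(z').
\]
Applying this to \eqref{eq:dp} gives (iii).
\end{proof}

\subsection{Line bundles}\label{sec:bundles}
Every tropical line bundle has a rational section \cite[\S4]{JRS}, and so has a class in $\CH^1$. We use the same letter for both. By the tropical Appell--Humbert theorem \cite[Theorem 7.2]{GrS}, a line bundle is given by a symmetric form $E$ on $V$ with $E(\Lambda,N)\subseteq\bZ$, together with a linear form on $V$ modulo $N^*$. These data are additive and compatible with pullback along homomorphisms.

The dual torus is $\hX=\Lambda^*_\bR/N^*$. The Poincar\'e bundle $P=P_X$ has linear form zero and symmetric form $((x,\xi),(x',\xi'))\mapsto-\xi'(x)-\xi(x')$. The map $\phi_L$ is induced by $x\mapsto-E(\cdot,x)$ (see \cite[\S3.4, \S4.2]{GhS}). Thus $P_{\hX}=\tr P_X$, and $\phi_L$ is its own dual. Comparing Appell--Humbert data gives
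\begin{gather}
(f\times1)^*P_Y=(1\times\hat f)^*P_X\quad\text{for a homomorphism } f\colon X\to Y,\label{eq:dual}\\
(1\times\phi_L)^*P=m^*L-p_1^*L-p_2^*L,\label{eq:mumford}\\
\textstyle\sum_{A\subseteq\{1,2,3\}}(-1)^{|A|}m_A^*L=0,\label{eq:cube}
\end{gather}
where $m_A\colon X^3\to X$ adds the coordinates indexed by $A$. In the same way, $([n]\times1)^*P=(1\times[n])^*P=nP$, and $[n]^*L=n^2L$ for symmetric $L$.

By the Smith normal form, there are bases $(\lambda_i)$ of $\Lambda$ and $(e_i)$ of $N$, defining the same orientation of $V$, with $E(\lambda_i,e_j)=a_i\delta_{ij}$. Put $d=\det E=\prod a_i$. The computation of $c_1(L)^p$ in \cite[\S6.1]{GhS}, combined with \cite[Theorem 3.3]{GrS}, gives
\begin{equation}\label{eq:class}
\frac{\cyc(L^p)}{p!}=\sum_{|A|=g-p}\Big(\prod_{i\notin A}a_i\Big)\lambda_A\otimes e_A ,
\end{equation}
where $\lambda_A$ and $e_A$ are the ordered wedge products. This class is integral, and $\deg L^g=g!\,d$. The form of $P$ is unimodular of signature $(g,g)$, so its determinant is $(-1)^g$.

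\section{A tropical Roitman theorem}\label{sec:roitman}

Let $T_k(X)$ be the torsion subgroup of $\CH_k(X)$, and let $T(X)=\bigoplus_kT_k(X)$. This section is devoted to the following result.

\begin{theorem}\label{thm:roitman}
The map $\cyc\colon\CH_k(X)\to H_{k,k}(X)$ has divisible kernel and torsion-free cokernel. The map $\nu$ restricts to an isomorphism $T_k(X)\cong H_{k,k+1}(X)\otimes\bQ/\bZ$.
\end{theorem}

Fix $0\le k\le g$. Let $\widetilde G_\bullet$ be the complex $G_{\bullet,k}(V)$, with $G_{0,k}(V)=S\otimes\ext^kN$ replaced by $I\otimes\ext^kN$. Let $H_0,\dots,H_k$ be its homology modules. We have $R_k\subseteq H_k$ by Lemma~\ref{lem:local}(ii).

\subsection{The action of translations}

\begin{lemma}\label{lem:nilp}
A power of $I$ annihilates $H_a$ for $a<k$, and also $H_k/R_k$.
\end{lemma}

\begin{proof}
For $H_k/R_k$ this is Lemma~\ref{lem:local}(iii). Let $a<k$. We first show that $j^k$ kills $H_a$ for every $j\in J$. We omit the symbol $\star$, and regard $e_b$ as an element of $G_{0,1}(V)$.

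For $\alpha\in\bZ_{\ge0}^g$, let $t^\alpha$ be the corresponding basis element of the divided power algebra of $N$. Let $\epsilon_b$ be the $b$-th unit vector. Consider
\[
B=\bigoplus_{\alpha,r}t^\alpha\otimes G_{r,k-|\alpha|}(V),
\]
graded by $r+|\alpha|$, with differential
\[
\delta(t^\alpha\otimes x)=(-1)^{|\alpha|}\Big(t^\alpha\otimes\partial x-\sum_{b:\,\alpha_b>0}t^{\alpha-\epsilon_b}\otimes e_bx\Big).
\]
We have $\delta^2=0$, because the $e_b$ anticommute with each other and commute with $\partial$. The map $t^\alpha\mapsto t^{\alpha-\epsilon_b}$ is contraction with $e_b^*$, so $\delta$ does not depend on the basis of $N$. The terms with $\alpha=0$ form the subcomplex $G_{\bullet,k}(V)$.

We claim that $B$ is exact in degrees less than $k$. Filter $B$ by $r$, so that only the second term of $\delta$ survives on the graded pieces. The module $G_{r,\bullet}(V)$ is a direct sum over the rational $r$-dimensional subspaces $U\subseteq V$. The summand for $U$ is a torsion-free group tensored with $\omega_U\wedge\ext N\cong\ext(N/N\cap U)$. Choose the basis so that $e_1,\dots,e_r$ span $N\cap U$. These vectors act by zero. Each remaining $e_b$ contributes a tensor factor with basis $t_b^i,\,t_b^ie_b$ ($i\ge0$) and differential $t_b^{i+1}\mapsto\pm t_b^ie_b$. The homology of this factor is spanned by $1$. So the homology of the graded piece is concentrated where $k-|\alpha|=r$, that is, in degree $k$. This proves the claim.

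By Lemma~\ref{lem:local}(iii) there are $h_b\in G_{1,1}(V)$ with $\partial h_b=je_b$. Put $h\dpw\alpha=\prod_bh_b\dpw{\alpha_b}$. By \eqref{eq:signs}, the $h_b$ commute with each other and anticommute with $N$, and
\[
\partial h\dpw\alpha=(-1)^{|\alpha|-1}j\sum_{b:\,\alpha_b>0}h\dpw{\alpha-\epsilon_b}e_b .
\]
Hence $t^\alpha\otimes x\mapsto j^{k-|\alpha|}h\dpw\alpha x$ is a chain map $B\to G_{\bullet,k}(V)$. On the subcomplex $G_{\bullet,k}(V)$ it is multiplication by $j^k$. So the action of $j^k$ on $H_a(G_{\bullet,k}(V))$, which contains $H_a$, factors through $H_a(B)=0$.

Now work in $S'=S/\operatorname{Ann}(H_a)$. Polarizing the identity $j^k=0$ gives $k!\,J^k=0$. For $x\in\bR e_b$, put $n=k!\,(2k)!$ and $u=\tau_{x/n}-1$. Then $u^2\in J$, so $u^{2k}=0$ and
\[
\tau_x-1=\sum_{0<i<2k}\binom niu^i\in k!\,S'.
\]
These elements generate $I$, so $IJ^k=0$ in $S'$. Since $I^{g+1}\subseteq J$, the lemma follows.
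\end{proof}

\subsection{The action of dilations}

\begin{lemma}\label{lem:Q}
The groups $H_a$ for $a<k$, and $H_k/R_k$, are $\bQ$-vector spaces.
\end{lemma}

\begin{proof}
Fix $n\ge2$. Let $\Psi$ push chains forward along $x\mapsto nx$, leaving framings unchanged. It is an automorphism of $\widetilde G_\bullet$ with $\Psi\tau_x=\tau_{nx}\Psi$. Dilating families shows that $\Psi R_k=R_k$.

Call a group with an action of $\Psi$ \emph{positive} if it is killed by a finite product of operators $\Psi-n^i$ with $i\ge1$. This property passes to subquotients and extensions. On a positive group, some power of $\Psi$ is $n$ times a polynomial in $\Psi$. If $\Psi$ is bijective there, then so is multiplication by $n$. It therefore suffices to show that the groups in the statement are positive.

Regard $V$ as a discrete group. Call an $S$-module $M$ with a compatible action of $\Psi$ \emph{good} if every $H_i(V,M)$ is positive. If two terms of a short exact sequence are good, so is the third.

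\smallskip\noindent\emph{Step 1. If a power of $I$ kills $M$ and $M/IM$ is positive, then $M$ is positive and good.}
Each $M_s=I^sM/I^{s+1}M$ is a quotient of $V^{\otimes s}\otimes M/IM$, and $\Psi$ acts on $V$ by $n$. So $M_s$ is positive. Since $V$ is torsion-free, $H_i(V,M_s)=\ext_\bZ^iV\otimes M_s$, which is positive as well.

\smallskip\noindent\emph{Step 2. The terms of $\widetilde G_\bullet$ are good.}
The ideal $I$ is good, because $H_i(V,I)=\ext_\bZ^{i+1}V$. For a rational subspace $U$ of dimension $r\ge1$, let $\Pi_b(U)$ be the group of $b$-chains of rational polytopes in $U$. We show by induction on $r$ that $\Pi_r(U)$ is good as a $U$-module.

For $1\le b<r$, the module $\Pi_b(U)$ is the direct sum of the modules induced from $\Pi_b(U')$, where $U'\subset U$ runs over the rational subspaces of dimension $b$. The pairs $(U',\Pi_b(U'))$ are all isomorphic. So $\Pi_b(U)$ is good, by induction and Shapiro's lemma. Let $I_U$ be the augmentation ideal of $\bZ[U]$. The sequence
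\[
0\to\Pi_r(U)\to\dots\to\Pi_1(U)\to I_U\to0
\]
is exact, because any finite set of rational polytopes consists of unions of cells in a rational subdivision of a large cube. Hence $\Pi_r(U)$ is good.

For $r\ge1$, the module $\widetilde G_r$ is a direct sum of modules induced from the $\Pi_r(U)$ with $\dim U=r$. So it is good too.

\smallskip\noindent\emph{Step 3.}
Let $Z_a$ and $B_a$ be the cycles and boundaries of $\widetilde G_\bullet$. The module $Z_0=\widetilde G_0$ is good. Suppose that $Z_a$ is good, with $a<k$. Then $H_a/IH_a$ is a quotient of $H_0(V,Z_a)$, so it is positive. By Lemma~\ref{lem:nilp} and Step 1, $H_a$ is positive and good. It follows that $B_a$ is good, and then that $Z_{a+1}$ is good. By induction $Z_k=H_k$ is good, and the same argument shows that $H_k/R_k$ is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:roitman}}
Let $D=(C_\bullet(V)\otimes\ext^kN)/G_{\bullet,k}(V)$. Since $V$ is contractible, $H_{a+1}(D)=H_a$ for $0\le a\le k$, and the other homology groups of $D$ vanish. On $X$ we have an exact sequence
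\begin{equation}\label{eq:les}
0\to H_{k,k+1}(X)\to H_{k+1}(D_\Lambda)\xrightarrow{\ \partial\ }Z_k(X)\xrightarrow{\cyc}H_{k,k}(X)\to H_k(D_\Lambda).
\end{equation}
The terms of $D$ are induced modules, so $H_*(D_\Lambda)$ is the hyperhomology $\mathbb H_*(\Lambda,D)$. Let $D'$ be the truncation of $D$ which keeps its homology in degrees at most $k$. By Lemma~\ref{lem:Q}, all the groups $\mathbb H_i(\Lambda,D')$ are $\bQ$-vector spaces. In particular $H_k(D_\Lambda)=\mathbb H_k(\Lambda,D')$ is torsion-free, and hence so is the cokernel of $\cyc$.

Let $\mathcal E$ be the quotient of $H_{k+1}(D_\Lambda)$ by the image of $R_k\subseteq H_{k+1}(D)$. The long exact sequence of the truncation gives an exact sequence
\[
\mathbb H_{k+2}(\Lambda,D')\to(H_k/R_k)_\Lambda\to\mathcal E\to\mathbb H_{k+1}(\Lambda,D')\to0 .
\]
So $\mathcal E$ is a $\bQ$-vector space, again by Lemma~\ref{lem:Q}. By \eqref{eq:les} and Lemma~\ref{lem:local}(i), the kernel of $\cyc$ on $\CH_k(X)$ is the cokernel of $H_{k,k+1}(X)\to\mathcal E$. It is therefore divisible.

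By Lemma~\ref{lem:local}(ii), integration defines a map $\mathcal E\to H_{k,k+1}(X)\otimes\bR$. This map induces $\nu$, and on $H_{k,k+1}(X)$ it is the natural inclusion. So $H_{k,k+1}(X)$ embeds in $\mathcal E$, and $\nu$ identifies the torsion of the quotient with $H_{k,k+1}(X)\otimes\bQ/\bZ$. Every torsion class is homologically trivial, so this completes the proof.\qed

\subsection{Lifting rational classes}

\begin{corollary}\label{cor:lift}\hfill
\begin{itemize}
\item[(i)] Any bi-additive operation on Chow groups of tori vanishes when one argument is torsion and the other is homologically trivial.
\item[(ii)] A symmetric class in $\CH(X)_\bQ$ whose homology class is integral has a symmetric lift to $\CH(X)$. Any two symmetric lifts differ by $2$-torsion.
\item[(iii)] The class of $C\dpw k$ depends only on the class of $C$ in $\CH_1(X)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) holds because homologically trivial classes are divisible. In (ii), the first assertion of Theorem~\ref{thm:roitman} gives a lift $z$. By the second, $T(X)$ is divisible and $[-1]_*$ acts on it by $-1$. Write $[-1]_*z-z=2t$ with $t$ torsion. Then $z+t$ is symmetric. A symmetric torsion class is killed by $2$, which gives the last claim of (ii). In (iii), if $C$ and $C'$ are rationally equivalent, then $C\dpw k-(C')\dpw k$ is killed by $k!$ in $\CH_k(X)$. Its image under $\nu$ is zero by Lemma~\ref{lem:nu}(iii).
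\end{proof}

Theorem~\ref{thm:roitman} also shows that $[n]_*$ acts on $T_k(X)$ by $n^{2k+1}$. Since $[n]_*[n]^*=n^{2g}$ and $T_k(X)$ is divisible, $[n]^*$ acts by $n^{2g-2k-1}$. Likewise, for a second torus $Y$ of dimension $g$, the K\"unneth formula gives a decomposition into divisible groups
\[
T(X\times Y)=\bigoplus_{a+b\text{ odd}}T_{a,b}(X\times Y),\qquad T_{a,b}\subseteq T_{(a+b-1)/2},\qquad 0\le a,b\le 2g .
\]
On $T_{a,b}$, pushforward along $[n]\times[n']$ acts by $n^a(n')^b$, and pullback acts by $n^{2g-a}(n')^{2g-b}$. We call the exponents for pushforward \emph{weights}. A homomorphism from a divisible group which intertwines multiplication by $n^a$ and by $n^b$, where $n\ge2$ and $a\ne b$, is zero. We refer to this fact as \emph{comparing weights}.

\section{An integral tropical Fourier--Mukai transform}\label{sec:FM}

\subsection{The transform with rational coefficients}
Let $\cF=\cF_X$ be the correspondence $e^P\in\CH(X\times\hX)_\bQ$, and let $\Gamma$ denote the graph of $[-1]$ on any torus.

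\begin{proposition}\label{prop:rational}
The following identities hold at the level of correspondences with rational coefficients.
\begin{itemize}
\item[(i)] $\cF_Y\circ f_*=\hat f^*\circ\cF_X$ for every homomorphism $f\colon X\to Y$.
\item[(ii)] $\cF_{\hX}\circ\cF_X=(-1)^g\Gamma$.
\item[(iii)] $\cF(x\star y)=\cF(x)\cdot\cF(y)$ and $\cF(x\cdot y)=(-1)^g\cF(x)\star\cF(y)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:dual}. Since $(m\times1)^*P=p_{13}^*P+p_{23}^*P$, the composite in (ii) is $m^*z$, where $z=p_{1*}e^P$. Pulling $P^k$ back along $1\times[n]$ and pushing it forward again gives $n^kp_{1*}P^k=n^{2g}p_{1*}P^k$. So only $k=2g$ contributes to $z$, and $z$ is a $0$-cycle. Its degree is $(-1)^g$ by \eqref{eq:class}. The same computation with $[n]\times1$ gives $[n]_*z=z$.

The degree zero part of $\CH_0(X)$ is a quotient of $I/I^{g+1}$. So the eigenvalues of $[2]_*$ on it are among $2,\dots,2^g$. Hence $z=(-1)^g[0]$, which proves (ii). The first formula in (iii) is (i) for $f=m$. The second follows from the first, applied to $\hX$, and (ii).
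\end{proof}

\subsection{Symmetric lifts of the kernel}
By \eqref{eq:class} and Corollary~\ref{cor:lift}, the classes $L^p/p!$ have symmetric lifts for every symmetric $L$. In particular, $e^P$ has one.

\begin{lemma}\label{lem:kernel}
Let $K$ be a symmetric lift of $e^P$, and let $F$ be the induced map.
\begin{itemize}
\item[(i)] $K$ is an invertible correspondence. The identities of Proposition~\ref{prop:rational} hold for symmetric lifts up to $2$-torsion correspondences.
\item[(ii)] $F(T_k(X))=T_{g-k-1}(\hX)$, and $K\circ T_{a,b}(X\times X)=T_{a,2g-b}(X\times\hX)$.
\item[(iii)] Let $\eta\in\CH(X\times X)$ satisfy $2\eta=0$. Then $K'=K+K\circ\eta$ is a symmetric lift of $e^P$, and
\[
\tr K'\circ K'=\tr K\circ K+\eta+\tr\eta .
\]
If $\eta_{2g,1}=\eta_{2g-1,0}=0$, then $K'$ and $K$ agree in codimension one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two sides of each identity are symmetric lifts of the same rational class. In particular, $\tr K\circ K$ and $K\circ\tr K$ differ from $(-1)^g\Gamma$ by torsion. Torsion correspondences form an ideal of square zero, so both composites are invertible.

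(ii) On torsion classes we have $F\circ[n]_*=[n]^*\circ F$, by (i) and Corollary~\ref{cor:lift}(i). Comparing weights gives $F(T_k(X))\subseteq T_{g-k-1}(\hX)$. Equality holds because $F$ is bijective. The same argument in the second factor proves the other assertion.

(iii) Composition with $\Gamma$, on either side, acts by a sign on each $T_{a,b}$. So it fixes $\eta$ and $\tr\eta$. This shows that $K'$ is symmetric and, with Corollary~\ref{cor:lift}(i), gives the formula. The last claim follows from (ii), since the torsion of $\CH^1(X\times\hX)$ is $T_{2g,2g-1}\oplus T_{2g-1,2g}$.
\end{proof}

\subsection{Divided powers of line bundles}

\begin{proposition}\label{prop:divided}
Let $L$ be a symmetric line bundle and let $p\ge2$. Every symmetric lift $L^{[p]}$ of $L^p/p!$ satisfies $p!\,L^{[p]}=L^p$.
\end{proposition}

\begin{proof}
The torsion class $\varepsilon(L)=L^2-2L^{[2]}$ does not depend on the lift. It therefore commutes with pullback along homomorphisms. It is also additive in $L$, because $L^{[2]}+L\cdot M+M^{[2]}$ is a symmetric lift of $(L+M)^2/2$. So \eqref{eq:cube} gives
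\[
\textstyle\sum_A(-1)^{|A|}m_A^*\varepsilon(L)=0 .
\]
By Lemma~\ref{lem:kernel}(ii), $\varepsilon(L)$ is the transform of a class $t\in T_1(\hX)$. Let $\Delta_A\colon\hX\to\hX^3$ be dual to $m_A$. Lemma~\ref{lem:kernel}(i) then gives $\sum_A(-1)^{|A|}\Delta_{A*}t=0$.

Write $\Lambda'$ and $N'$ for the two lattices of $\hX$, and apply $\nu$. Project $H_{1,2}(\hX^3)$ to the summand $\Lambda'\otimes\Lambda'\otimes N'$ whose three factors come from the first, second and third copy of $\hX$. Only $A=\{1,2,3\}$ contributes, and it does so through the map
\[
\ext^2\Lambda'\otimes N'\to\Lambda'\otimes\Lambda'\otimes N',\qquad(\lambda\wedge\mu)\otimes v\mapsto(\lambda\otimes\mu-\mu\otimes\lambda)\otimes v .
\]
This map is split injective, so it stays injective after tensoring with $\bQ/\bZ$. Hence $t=0$, which settles $p=2$. For the inductive step, multiply $L\cdot L^{[p]}\equiv(p+1)L^{[p+1]}$ by the even number $p!$.
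\end{proof}

\subsection{Construction of the integral transform}

\begin{definition}\label{def:kernel}
A \emph{Fourier--Mukai kernel} is a symmetric class $K=\sum_kK_k$, with $K_k\in\CH^k(X\times\hX)$ and $k!\,K_k=P^k$, such that $\tr K\circ K=(-1)^g\Gamma$ and $K\circ\tr K=(-1)^g\Gamma$. We write $F$ and $\widehat F$ for the maps induced by $K$ and $\tr K$.
\end{definition}

By Proposition~\ref{prop:divided}, a symmetric lift $K$ of $e^P$ is a Fourier--Mukai kernel as soon as $K_1=P$ and $\tr K\circ K=(-1)^g\Gamma$. The other composite is then correct because $K$ is invertible and commutes with $\Gamma$.

\begin{theorem}\label{thm:FM}
Every torus has a Fourier--Mukai kernel. For every such kernel,
\[
F(x\star y)\equiv F(x)\cdot F(y),\qquad F(x\cdot y)\equiv(-1)^gF(x)\star F(y),
\]
with equality if $x$ or $y$ is homologically trivial.
\end{theorem}

\begin{proof}
Start with a symmetric lift $K$ with $K_1=P$. Write $\tr K\circ K=(-1)^g\Gamma+\varepsilon$. Then $2\varepsilon=0$ and $\tr\varepsilon=\varepsilon$. Transposition exchanges $T_{a,b}$ and $T_{b,a}$, and $a\ne b$ because $a+b$ is odd. So $\varepsilon=\eta+\tr\eta$ with $\eta=\sum_{a<b}\varepsilon_{a,b}$. By Lemma~\ref{lem:kernel}(iii), $K+K\circ\eta$ is a Fourier--Mukai kernel.

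By Lemma~\ref{lem:kernel}(i), the error in each product formula is a $2$-torsion correspondence applied to $x\times y$. The last assertion follows from Corollary~\ref{cor:lift}(i).
\end{proof}

\section{A generalized Poincar\'e formula in the Chow ring}\label{sec:poincare}

Throughout this section $L$ is a symmetric line bundle on $X$, $\phi=\phi_L$ and $d=\det c_1(L)$. We prove the following.

\begin{theorem}\label{thm:main}
Suppose that $g\ge2$ and $d\ne0$. There are symmetric classes $L^{[p]}\in\CH^p(X)$ with $p!\,L^{[p]}=L^p$, and a Fourier--Mukai kernel, such that:
\begin{itemize}
\item[(i)] $d\,F(L^{[p]})=(-1)^{g-p}\phi_*L^{[g-p]}$ for $0\le p\le g$;
\item[(ii)] $L^{[g]}=d\,[0]$, and $C=L^{[g-1]}$ satisfies $C\dpw k=d^{k-1}L^{[g-k]}$ for $1\le k\le g$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(iii)] for arbitrary $g$ and $d$, the identity in \textup{(i)} holds up to $2$-torsion for every kernel and all symmetric lifts $L^{[p]}$ of $L^p/p!$.
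\end{itemize}
\end{theorem}

\subsection{The formulas with rational coefficients}
Given Proposition~\ref{prop:rational}, we can argue as in \cite{Bea}.

\begin{proposition}\label{prop:beauville}
The class $\widehat C=(-1)^{g-1}\cF(L)$ lies in $\CH_1(\hX)_\bQ$, and
\[
\cF\Big(\frac{L^p}{p!}\Big)=(-1)^{g-p}\frac{\widehat C^{\star p}}{p!},\qquad
\phi_*\Big(\frac{L^{g-p}}{(g-p)!}\Big)=d\,\frac{\widehat C^{\star p}}{p!}.
\]
If $d\ne0$, then $L^p/p!=d\,c_L^{\star(g-p)}/(g-p)!$ in $\CH(X)_\bQ$, where $c_L=L^{g-1}/(d\,(g-1)!)$.
\end{proposition}

\begin{proof}
Pullback along $[n]\times1$ multiplies $P^k\cdot p_1^*L$ by $n^{k+2}$. So $p_{2*}(P^k\cdot p_1^*L)$ vanishes unless $k+2=2g$, and $\cF(L)$ is a $1$-cycle. The first formula now follows from Proposition~\ref{prop:rational}(iii).

By Proposition~\ref{prop:rational}(i) and \eqref{eq:mumford},
\[
\cF_{\hX}(\phi_*e^L)=\phi^*\cF(e^L)=e^{-L}\cdot p_{2*}m^*e^L=d\,e^{-L}.
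\]
Applying $\cF$ gives $\phi_*e^L=(-1)^gd\,\cF(e^{-L})$. The part of dimension $p$ is the second formula.

If $d\neq0$, then $\phi_*\phi^*$ is multiplication by a nonzero integer. So $\phi^*$ is injective on rational Chow groups, and $\cF_{\hX}\circ\phi_*=\phi^*\circ\cF$ shows that $\phi_*$ is injective too. Now $\phi_*$ respects $\star$ and sends $c_L$ to $\widehat C$. Hence the two sides of the last identity have the same image under $\phi_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:beauville} and Corollary~\ref{cor:lift}, part (iii) holds, and so does (ii) up to $2$-torsion. It remains to remove the $2$-torsion errors. By Theorem~\ref{thm:roitman}, they are detected by $\nu$.

Take bases $(\lambda_i)$ and $(e_i)$ as in \eqref{eq:class}. Define $\nu$ on $X$ using $(\lambda_i)$, and on $\hX$ using the basis $(e_i^*)$ of $N^*$. Then $\phi$ is diagonal. Put
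\[
L^{[0]}=[X],\qquad L^{[1]}=L,\qquad L^{[g]}=d\,[0].
\]
The last class lifts $L^g/g!$ by Proposition~\ref{prop:beauville}. However we choose the remaining symmetric lifts, Proposition~\ref{prop:divided} gives $p!\,L^{[p]}=L^p$.

\subsubsection{The case of even $d$}
For $2\le p\le g-1$, the element $\nu(L^{[p]})$ is $2$-torsion. So we can change $L^{[p]}$ by a $2$-torsion class to obtain $\nu(L^{[p]})=0$. This also holds for $p=0$ and $p=g$.

For $g=2$, part (ii) is automatic, since $\CH_g(X)$ is torsion-free. For $g\ge3$ we have $\nu(C)=0$, so $\nu(C\dpw k)=0$ by Lemma~\ref{lem:nu}(iii). For $k\ge2$ we also have $\nu(d^{k-1}L^{[g-k]})=0$, because $d^{k-1}$ is even. This proves (ii).

Now take any Fourier--Mukai kernel. The left side of (i) is an even multiple of a symmetric class, so $\nu$ kills it. By Lemma~\ref{lem:nu}(ii), $\nu$ sends the right side to $\pm\phi_*\nu(L^{[g-p]})$. This is zero if $g-p\ne1$. It is also zero if $g-p=1$, because $2\nu(L)=0$ and $\phi_*$ is divisible by $d$ on $\ext^g\Lambda\otimes\ext^{g-1}N$. This proves (i).

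\subsubsection{The case of odd $d$: choice of the divided powers}
Let $C$ be a symmetric lift of $L^{g-1}/(g-1)!$. The class $C\dpw{g-1}-d^{g-2}L$ is $2$-torsion. Adding a $2$-torsion class $t\in T_1(X)$ to $C$ changes its image under $\nu$ by $\nu(t)\star\cyc(C\dpw{g-2})$.

By \eqref{eq:class}, $\cyc(C\dpw{g-2})$ is a combination of all the $\lambda_A\otimes e_A$ with $|A|=g-2$, with odd coefficients. For $i\ne j$, its product with $(\lambda_i\wedge\lambda_j)\otimes e_j$ is an odd multiple of
\[
(\lambda_1\wedge\dots\wedge\lambda_g)\otimes e_{\{1,\dots,g\}\setminus\{i\}} .
\]
These elements form a basis of $H_{g-1,g}(X)$. So we can choose $C$ with $C\dpw{g-1}=d^{g-2}L$. For $2\le p\le g-1$, let $L^{[p]}$ be the symmetric lift with $d^{g-p-1}L^{[p]}=C\dpw{g-p}$, which exists because $d$ is odd. Then (ii) holds.

\subsubsection{The case of odd $d$: choice of the kernel}
Start with any Fourier--Mukai kernel $K$, and consider the $2$-torsion classes
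\[
t_p=F^{-1}\big(d\,F(L^{[p]})-(-1)^{g-p}\phi_*L^{[g-p]}\big).
\]
Write $t_p=\sum_jt_{p,j}$ with $t_{p,j}\in T_j(X)$.

We have $F(t_g)=d^2(F([0])-[\hX])$ and $t_0=d\,([X]-\widehat F([0]))$. Neither class has a component of codimension one, since $P$ is trivial on $\{0\}\times\hX$ and on $X\times\{0\}$. With Lemma~\ref{lem:kernel}(ii), this gives
\begin{equation}\label{eq:ends}
t_{g,0}=t_{0,g-1}=0 .
\end{equation}

By \eqref{eq:class}, there is $\xi_p\in H_{p,p}(X)$ such that $\xi_p\star\cyc(L^{[p]})$ is an odd multiple of $\cyc[X]$. Define a $2$-torsion class $\eta\in\CH(X\times X)$ by
\[
\nu(\eta_{2p,2j+1})=\xi_p\times\nu(t_{p,j}),
\]
the components $\eta_{a,b}$ with $a$ odd being zero. By Lemma~\ref{lem:nu}(i) and Theorem~\ref{thm:roitman},
\[
\eta_{2p,2j+1}\star(L^{[p]}\times[0])=[X]\times t_{p,j}.
\]
For any correspondence $\zeta$ and any class $x$, base change shows that the restriction of $\zeta\star(x\times[0])$ to $\{0\}\times X$ is $\zeta_*([-1]_*x)$. Hence $\eta_{2p,2j+1}$ sends $L^{[p]}$ to $t_{p,j}$.

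On the other hand, $[n]^*L^{[p]}\equiv n^{2p}L^{[p]}$. So on torsion correspondences, the map $\zeta\mapsto\zeta_*L^{[p]}$ intertwines $([n]\times1)_*$ with $n^{2p}$. Comparing weights, it vanishes on $T_{a,b}$ for $a\ne2p$. Therefore $\theta=\eta+\tr\eta$ satisfies $\theta_*L^{[p]}=t_p$ for all $p$.

We have $\theta+\tr\theta=0$, and $\theta_{2g,1}=\theta_{2g-1,0}=0$ by \eqref{eq:ends}. By Lemma~\ref{lem:kernel}(iii), $K+K\circ\theta$ is a Fourier--Mukai kernel. For this kernel the error in (i) is $F(t_p)+d\,F(t_p)=0$.\qed

\begin{remark}
The hypothesis $g\ge2$ is needed in (i). Let $g=1$, and let $L$ be the class of a point $a$ of order two. Then $F(L)=[\hX]+P|_{\{a\}\times\hX}$ differs from $\phi_*[X]=[\hX]$ for every kernel. For $g\ge2$ and odd $d$, the kernel constructed above depends on $L$. We do not know whether a single kernel makes (i) exact for all $L$.
\end{remark}

\section{Some consequences}\label{sec:cons}

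\subsection{Riemann--Roch and principal polarizations}
For ample $L$ we have $d=h^0(X,L)$ by \cite[\S6.2]{GhS}. So Theorem~\ref{thm:main}(ii) gives the following. Its first part turns the numerical formula of \cite[Theorem D]{GhS} into a rational equivalence.

\begin{corollary}
Let $L$ be a symmetric ample line bundle on a tropical abelian variety $X$ of dimension $g\ge2$. Then $L^g=g!\,h^0(X,L)\,[0]$ in $\CH_0(X)$. If $L=\Theta$ is a principal polarization, there is a tropical $1$-cycle $C$, with symmetric class, such that
\[
\Theta^p=p!\,C\dpw{g-p}\quad\text{in }\CH^p(X),\qquad 0\le p\le g .
\]
\end{corollary}

\begin{remark}
We do not claim that $C$ is effective. On a tropical Jacobian, $C$ is homologous to the Abel--Jacobi curve by \cite[Theorem A]{GrS}. In general it cannot be taken equal to that curve, which need not even be algebraically equivalent to its reflection \cite{Zha}.
\end{remark}

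\subsection{An obstruction of order two}

\begin{theorem}\label{thm:sharp}
Let $X=\bR^g/\bZ^g$, with $N=\bZ^g$ and $g\ge3$. No ring isomorphism $(\CH(X),\cdot)\to(\CH(\hX),\star)$ induces $(-1)^g\cF$. No ring isomorphism $(\CH(X),\star)\to(\CH(\hX),\cdot)$ induces $\cF$.
\end{theorem}

\begin{proof}
We have $\hX=\bR^g/\bZ^g$, so the two assertions are equivalent by Proposition~\ref{prop:rational}(ii). Suppose that $\Phi$ is an isomorphism as in the first.

A vector $v\in\bZ^g$ defines a homomorphism $X\to\bR/\bZ$ and a dual homomorphism $\hat v\colon\bR/\bZ\to\hX$. Put $f_v=v^*[0]$ and $b_v=-\hat v_*[\bR/\bZ]$, so that $\cyc(b_v)=-v\otimes v$. Proposition~\ref{prop:rational} gives $(-1)^g\cF(f_v)=b_v$. Hence $\Phi(f_v)=b_v+t_v$ with $t_v$ torsion.

\smallskip\noindent\emph{Step 1. If $v$ is primitive, then $t_v\star b_v=0$.}
A shear of $\bR^2/\bZ^2$ shows that $f_v\cdot f_w=f_v\cdot f_{v+w}$ and $b_v\star b_w=b_v\star b_{v+w}$ for all $w$. Applying $\Phi$ and Corollary~\ref{cor:lift}(i), we get
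\[
t_v\star(b_{v+w}-b_w)=(t_w-t_{v+w})\star b_v .
\]
Apply $\nu$ and reduce the framings modulo $v$. We find that the image of $\nu(t_v)\star(v\otimes1)$ in
\[
\bigoplus_{k\le g-2}\ext^{k+2}\bZ^g\otimes\ext^k(\bZ^g/\bZ v)\otimes\bQ/\bZ
\]
is killed by $1\otimes w$ for every $w$. Since $k$ is smaller than the rank of $\bZ^g/\bZ v$, this image is zero. Therefore $\nu(t_v)\star(v\otimes v)=0$, and Theorem~\ref{thm:roitman} gives $t_v\star b_v=0$.

\smallskip\noindent\emph{Step 2. A class in the kernel of $\Phi$.}
Let $v$ run over the seven nonzero vectors of $\{0,1\}^3\subset\bZ^g$, and put $s_v=(-1)^{v_1+v_2+v_3}$. Define
\[
r=\sum_{\{v,w\}}s_vs_w\,f_v\cdot f_w ,
\]
where the sum is over unordered pairs of distinct vectors. Put $b=\sum s_vb_v$ and $t=\sum s_vt_v$. By \eqref{eq:cube} we have $\sum s_vf_v=0$, so $b=-t$ is torsion. Since $b_v\dpw2=0$, expanding gives
\[
\Phi(r)=b\dpw2+b\star t-\sum_vb_v\star t_v=b\dpw2 .
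\]
Now $2b\dpw2=b\star b=0$, and $\nu(b\dpw2)=0$ by Lemma~\ref{lem:nu}(iii). So $\Phi(r)=0$.

\smallskip\noindent\emph{Step 3. The class $r$ is not zero.}
By restricting to $\bR^3/\bZ^3$ we may assume that $g=3$. Let $\gamma_u$ be the closed geodesic through $0$ with class $u$, and let $Y_u=\gamma_u\otimes u$. Each of the $21$ pairs $\{v,w\}$ is part of a basis of $\bZ^3$, so $f_v\cdot f_w=Y_{v\times w}$, where $v\times w$ is the cross product. Collecting terms,
\[
r=Y_{(-1,1,1)}+Y_{(1,-1,1)}+Y_{(1,1,-1)}-\sum_iY_{e_i}-\sum_{i<j}Y_{e_i-e_j}.
\]
This cycle is homologically trivial. Take the third coordinate of the framing, and project to the first two coordinates of the torus. The result is the chain
\[
\gamma_{(1,0)}+\gamma_{(0,1)}-\gamma_{(1,1)},
\]
which bounds a triangle of area $1/2$ in $\bR^2/\bZ^2$. So one coordinate of $\nu(r)$ equals $1/2$ modulo $\bZ$. Hence $r\ne0$, contradicting the injectivity of $\Phi$.
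\end{proof}

\end{document}
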